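\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) \emph{#2}\par\smallskip}

\begin{document}

\title{Only-prism and only-pyramid graphs:\\ short proofs of the decomposition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Diot, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c proved
  decomposition theorems for graphs with no induced theta, wheel or
  pyramid, and for graphs with no induced theta, wheel or prism. Their
  proof of the second theorem rests on a long decomposition theorem of
  Kloks, M\"uller and Vu\v{s}kovi\'c. We give short proofs of both, in
  which the only result assumed is Menger's theorem. The 2-joins are
  obtained from cutsets of size two in the incidence graph of the
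  vertices and the maximal cliques.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs have finitely many vertices, no loops and no parallel edges.

A \emph{hole} is an induced cycle on four or more vertices. A
\emph{wheel} consists of a hole and one more vertex with at least three
neighbors in it. Each of the next three graphs consists of three paths,
and has no edges besides those of the paths and of the triangles named.
\begin{itemize}
\item In a \emph{theta}, the paths have the same two ends, are
  otherwise disjoint, and have length at least~2.
\item In a \emph{pyramid}, the paths have one common end, the
  \emph{apex}, and are otherwise disjoint. Their other ends form a
  triangle, the \emph{base}. All have length at least~1, and at most
  one has length exactly~1. If none has length~1, the pyramid is
  \emph{long}.
\item In a \emph{prism}, the paths are disjoint and have length at
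  least~1. Their first vertices form a triangle, and so do their last
  vertices.
\end{itemize}
Graphs of these four kinds are known as \emph{Truemper configurations}.
To \emph{contain} a graph means to have an induced subgraph isomorphic
to it, and \emph{$H$-free} means not containing $H$. A (theta,
wheel)-free graph is \emph{only-prism} if it is also pyramid-free, and
\emph{only-pyramid} if it is also prism-free.

\medskip

Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{cckv} showed
that cliques and holes are the only graphs with no Truemper
configuration and no clique cutset. Diot, Radovanovi\'c, Trotignon and
Vu\v{s}kovi\'c~\cite{drtv} extended this to only-prism and to
only-pyramid graphs, and derived constructions and recognition
algorithms for both classes. They prove the only-prism theorem through
a sequence of lemmas on paths attached to holes. They deduce the
only-pyramid theorem from the decomposition of (diamond, 4-hole, prism,
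theta, even wheel)-free graphs, which is the main structural result of
a 68-page paper of Kloks, M\"uller and Vu\v{s}kovi\'c~\cite{kmv}.
Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{rtv} later decomposed
all (theta, wheel)-free graphs. Their proof assumes the only-prism
theorem, and analyses at length how the graph attaches to a maximal
basic subgraph. We know of no shorter route to the two theorems
of~\cite{drtv}.

\medskip

We prove both theorems by looking at the centers of claws. When there
is no clique cutset, every such vertex is the apex of a pyramid, and
the only-prism theorem follows at once. For only-pyramid graphs, we
show that the incidence graph of the vertices and the maximal cliques
never has three internally disjoint paths between two non-adjacent
vertices. Menger's theorem then turns any two non-adjacent claw centers
into a 2-join. If instead the claw centers are pairwise adjacent, then
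deleting two vertices leaves the line graph of a tree. We therefore
never have to grow a basic subgraph or classify its attachments.

Several of the elementary steps come from~\cite{drtv}, and we say so
where they occur. We prove them again to keep the paper self-contained.
The argument on minimal connected sets in Lemma~\ref{l:pyramid} is a
standard one, see for instance~\cite{achs}, where an auxiliary
bipartite graph on cliques and components is also used, to bound
treewidth. To our knowledge, the way 2-joins are found in
Section~\ref{sec:2joins} is new.

Section~\ref{sec:mr} states the theorems and Section~\ref{sec:pl}
collects four lemmas. Section~\ref{sec:prism} treats only-prism graphs.
Section~\ref{sec:pyramid} reduces the only-pyramid theorem to the
statement on claw centers, which is proved in Section~\ref{sec:2joins}.

\section{Main results}\label{sec:mr}

We identify a set of vertices with the subgraph that it induces. The
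neighborhood of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. For a
set $C$, we write $N(C)$ for the set of vertices outside $C$ with a
neighbor in $C$. The subpath of a path $P$ between $u$ and $v$ is
$uPv$. We say \emph{vertex} for the graph $G$ under study and
\emph{node} for auxiliary graphs.

A \emph{cutset} of $G$ is a set $S$ of vertices such that $G\sm S$ is
disconnected. It is a \emph{clique cutset} if it is a clique, possibly
empty, and a \emph{star cutset} if $v\in S\subseteq N[v]$ for some $v$.
A \emph{diamond} is $K_4$ minus an edge. A \emph{claw} is $K_{1,3}$;
it has a \emph{center} and three \emph{leaves}. A \emph{claw center} of
$G$ is the center of an induced claw. The line graph of $R$ is $L(R)$,
and $R$ is \emph{chordless} if none of its cycles has a chord.

\begin{theorem}[\cite{drtv}]\label{th:prism}
  Every only-prism graph with no clique cutset is the line graph of a
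  triangle-free chordless graph.
\end{theorem}

The second theorem needs two more definitions. In a tree, a \emph{leaf}
is a node of degree~1, a \emph{branch node} is a node of degree at
least~3, and a \emph{pendant edge} is an edge incident with a leaf. Two
pendant edges are \emph{siblings} if the path that links them has at
most one branch node. The tree is \emph{safe} if no pendant edge is
incident with a branch node or has more than one sibling. Let $T$ be a
safe tree whose pendant edges are labeled $x$ or $y$, so that siblings
have different labels. Add to $L(T)$ two adjacent vertices $x$ and $y$,
and join each of them to the pendant edges that carry its label. The
graphs obtained in this way are \emph{pyramid-basic}.

A \emph{2-join} of $G$ is a partition $(X_1,X_2)$ of $V(G)$, with
disjoint nonempty sets $A_i,B_i\subseteq X_i$ for $i=1,2$, such that:
\begin{itemize}
\item the edges between $X_1$ and $X_2$ are exactly the pairs in
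  $A_1\times A_2$ and in $B_1\times B_2$;
\item for $i=1,2$, we have $|X_i|\geq 3$, and $X_i$ contains a path
  from $A_i$ to $B_i$;
\item for $i=1,2$, if $|A_i|=|B_i|=1$, then $X_i$ does not induce a
  path.
\end{itemize}

\begin{theorem}[\cite{drtv}]\label{th:pyramid}
  Every only-pyramid graph with no clique cutset and no 2-join is a
  clique, a hole, a long pyramid or a pyramid-basic graph.
\end{theorem}

The following statement takes the place of the theorem of~\cite{kmv}.

\begin{theorem}\label{th:claws}
  If an only-pyramid graph with no clique cutset has two non-adjacent
  claw centers, then it has a 2-join.
\end{theorem}

We use one result without proof.

\begin{theorem}[Menger~\cite{menger}]\label{th:menger}
  If two non-adjacent nodes of a graph are not joined by three
  internally disjoint paths, then some set of at most two other nodes
  meets every path between them.
\end{theorem}

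\section{Preliminary lemmas}\label{sec:pl}

The first lemma is Lemma~3.4 of~\cite{drtv}.

\begin{lemma}\label{l:hole}
  In a (theta, wheel)-free graph, a vertex outside a hole has no
  neighbor, one neighbor, or two adjacent neighbors in the hole.
\end{lemma}

\begin{proof}
  Three or more neighbors give a wheel, and exactly two non-adjacent
  neighbors give a theta.
\end{proof}

It follows that every pyramid in such a graph is long, since a vertex
of the base adjacent to the apex would have three neighbors in the hole
formed by the other two paths.

In this paper, an \emph{atom} is a (theta, wheel)-free graph that is
not a clique and has no clique cutset. That atoms have no diamond and
no star cutset is shown in Lemmas~3.2 and~3.3 of~\cite{drtv}. The
argument given there for star cutsets can be adapted to yield both
facts.

\begin{lemma}\label{l:atom}
  Let $G$ be an atom. For every vertex $v$, the set $N(v)$ is not a
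  clique, and $G\sm N[v]$ is connected and contains a neighbor of every
  vertex of $N(v)$. Moreover, $G$ contains a hole, contains no diamond,
  and has no star cutset.
\end{lemma}

\begin{proof}
  Suppose first that $v$ has a non-neighbor, and let $C$ be a component
  of $G\sm N[v]$. Suppose that $G\sm(N(C)\cup\{v\})$ has a component
  $C'\neq C$. The cutset $N(C')$ contains two non-adjacent vertices $a$
  and $b$. Both lie in $N(C)$, because $v$ is adjacent to all of
  $N(C)$. Chordless paths from $a$ to $b$ through $C$ and through $C'$
  form a hole that contradicts Lemma~\ref{l:hole} together with $v$.
  Hence $C=G\sm N[v]$ and $N(C)=N(v)$. This set is a cutset, so it is
  not a clique. Also, any two non-adjacent neighbors of $v$ lie with
  $v$ on a hole, obtained by joining them through $C$.

  Since $G$ is not a clique, some vertex has a non-neighbor, so $G$
  contains a hole. By Lemma~\ref{l:hole}, no vertex is then adjacent to
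  all others. So the first paragraph applies to every $v$. In
  particular, $G\sm S$ is connected whenever $v\in S\subseteq N[v]$.
  Finally, if $\{a,b,c,v\}$ is a diamond in which $ab$ is not an edge,
  then $c$ and a hole through $a$, $v$ and $b$ contradict
  Lemma~\ref{l:hole}.
\end{proof}

\begin{lemma}\label{l:cliques}
  In an atom, a vertex outside a maximal clique has at most one
  neighbor in it, and every edge lies in a unique maximal clique. Every
  vertex lies in at least two maximal cliques, and it is a claw center
  if and only if it lies in at least three.
\end{lemma}

\begin{proof}
  A vertex outside a maximal clique has a non-neighbor in it, so two
  neighbors would give a diamond. Hence two maximal cliques through a
  vertex $v$ meet only in $v$, and no edge joins them once $v$ is
  deleted. So the maximal cliques through $v$ correspond to the
  components of $N(v)$, and these components are cliques. There are at
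  least two by Lemma~\ref{l:atom}.
\end{proof}

We use Lemma~\ref{l:cliques} freely from now on. Note that it places
every triangle in the maximal clique of any of its edges, and that it
excludes vertices of degree less than~2.

\begin{lemma}\label{l:pyramid}
  Let $G$ be an atom.
  \begin{enumerate}
  \item[(i)] Every claw center of $G$ is the apex of a pyramid.
  \item[(ii)] If $G$ is prism-free, every triangle of $G$ is the base
    of a pyramid.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (i), let $x_1,x_2,x_3$ be the leaves of a claw with center $v$,
  and set $D=G\sm N[v]$. For (ii), let $x_1x_2x_3$ be a triangle, let
  $Q$ be its maximal clique, and set $D=G\sm Q$. In both cases $D$ is
  connected and contains a neighbor of each $x_i$. Let $F$ be a minimal
  subset of $D$ with these two properties.

  Let $P$ be a shortest path in $F$ from a neighbor of $x_1$ to a
  neighbor of $x_2$. Then $P$, $x_1$ and $x_2$, together with $v$ in
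  case (i), form a hole $H$. By Lemma~\ref{l:hole}, $x_3$ has no
  neighbor in $P$. Let $M$ be a shortest path in $F$ from a neighbor of
  $x_3$ to a vertex $q$ with a neighbor in $P$. Then $M$ is disjoint
  from $P$, and $F=P\cup M$ by minimality. So $x_3$ has exactly one
  neighbor in $F$. By symmetry the same holds for $x_1$ and $x_2$,
  which therefore have no neighbor in $M$.

  Thus all edges between $M$ and $H$ go from $q$ to $P$. By
  Lemma~\ref{l:hole}, $q$ has one neighbor or two adjacent neighbors in
  $P$. Accordingly, $H\cup M\cup\{x_3\}$ is a theta or a pyramid with
  apex $v$ in case (i), and a pyramid with base $x_1x_2x_3$ or a prism
  in case (ii).
\end{proof}

\section{Only-prism graphs}\label{sec:prism}

Let $G$ be an atom and $X$ a set of vertices none of which is a claw
center of $G$. We define a graph $R(X)$ whose nodes are the maximal
cliques of $G$ that meet $X$. Its edges are the vertices of $X$, each
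joining the two maximal cliques in which it lies. This is the classical
construction of the root of a line graph; compare~\cite{hh} and
Lemma~2.4 of~\cite{drtv}.

\begin{lemma}\label{l:root}
  The graph $R(X)$ is triangle-free and chordless, and its line graph
  is $G[X]$. The edges of any cycle of $R(X)$ form a hole of $G$.
\end{lemma}

\begin{proof}
  Two maximal cliques share at most one vertex, so $R(X)$ has no
  parallel edges. Two vertices are adjacent exactly when they share a
  maximal clique, so $G[X]=L(R(X))$. Three pairwise adjacent vertices
  of $X$ share a maximal clique, so as edges of $R(X)$ they have a
  common end. Hence $R(X)$ is triangle-free, and the edges of any cycle
  form a hole. A chord of the cycle would have four neighbors in this
  hole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prism}]
  A clique is the line graph of a star, so let $G$ be a pyramid-free
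  atom. By Lemma~\ref{l:pyramid}(i), it has no claw center. Apply
  Lemma~\ref{l:root} with $X=V(G)$.
\end{proof}

\section{Only-pyramid graphs}\label{sec:pyramid}

We now derive Theorem~\ref{th:pyramid} from Theorem~\ref{th:claws}.

\begin{lemma}\label{l:holeclaw}
  If a prism-free atom $G$ is not a hole, then every hole of $G$
  contains a claw center of $G$.
\end{lemma}

\begin{proof}
  Suppose that a hole $H$ contains no claw center. Then no vertex
  outside $H$ has exactly one neighbor in $H$. So by
  Lemma~\ref{l:hole}, each vertex of $N(H)$ \emph{sees} an edge of $H$,
  meaning that its neighbors in $H$ are the two ends of that edge. Let
  $C$ be a component of $G\sm H$. Since $N(C)$ is not a clique, $C$
  contains a path whose ends see different edges. Let $P$ be a shortest
  such path. Its interior has no neighbor in $H$. If the two edges are
  disjoint, then $H\cup P$ is a prism. If they share a vertex $h$, then
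  $(H\sm h)\cup P$ is a hole in which $h$ has four neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pyramid}]
  Let $G$ be a prism-free atom with no 2-join, and suppose that it is
  neither a hole nor a long pyramid. By Lemmas~\ref{l:atom}
  and~\ref{l:holeclaw}, $G$ has a claw center $x$. By
  Theorem~\ref{th:claws}, some maximal clique $W$ contains all claw
  centers.

  \claim{1}{No triangle meets $W$. In particular, $W=\{x,y\}$ for some
    vertex $y$.}

  By Lemma~\ref{l:pyramid}(ii), every triangle is the base of a
  pyramid, which is long. The apex is a claw center, so it is in $W$,
  and it has no neighbor in the base. Hence the base avoids $W$. This
  proves~(1).

  \medskip

  Let $T=R(V(G)\sm W)$, so that $L(T)=G\sm W$. As $G\sm W$ is
  connected, so is $T$. By Lemmas~\ref{l:root} and~\ref{l:holeclaw},
  $T$ has no cycle, so it is a tree. Its nodes are the maximal cliques
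  $Q\neq W$, and the degree of $Q$ is $|Q\sm W|$. By~(1), the leaves
  are therefore exactly the nodes that meet $W$, and each has the form
  $\{w,e\}$, where $w\in W$ and $e$ is a pendant edge of $T$. Give $e$
  the label $w$. At least two leaves contain $x$ and at least one
  contains $y$. So $T$ has a branch node, and each pendant edge gets
  exactly one label. Each of $x$ and $y$ is adjacent in $G\sm W$ to
  exactly the pendant edges that carry its label.

  It remains to show that siblings have different labels and that $T$
  is safe. Observe that two pendant edges are siblings if and only if
  they have the same nearest branch node. The wheel in the next claim
  is also used in~\cite{drtv}.

  \claim{2}{If a pendant edge $e$ is incident with a branch node $Q$,
    then no other pendant edge has the same label as $e$.}

  Suppose that $e$ and $f\neq e$ both have label $w$. Some leaf-to-leaf
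  path of $T$ starts with $f$, passes through $Q$ and avoids $e$. Its
  edges, together with the labels of its first and last edges, induce a
  cycle of $G$, which is a hole by~(1). In this hole, $e$ is adjacent
  to $w$ and to the two edges at $Q$. This wheel proves~(2).

  \claim{3}{Siblings have different labels.}

  Suppose that siblings $e$ and $f$ both have label $w$. Let $X_1$ be
  the edge set of the path of $T$ that starts with $e$ and ends with
  $f$, and let $Q$ be the only branch node of this path. Set
  $X_2=V(G)\sm X_1$ and
  \[
    A_1=\{e,f\},\qquad A_2=\{w\},\qquad B_1=Q\cap X_1,\qquad
    B_2=Q\cap X_2.
  \]
  These four sets are nonempty, and they are disjoint by~(2). The edges
  between $X_1$ and $X_2$ are the pairs in $A_1\times A_2$ and
  $B_1\times B_2$. The set $X_1$ is a path that contains $A_1\cup B_1$,
  so $|X_1|\geq 4$. The set $X_2$ contains $W\cup B_2$, so
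  $|X_2|\geq 3$. It also contains a path from $B_2$ to $w$: leave $Q$
  by an edge in $B_2$, follow $T$ to a leaf, and enter $W$.

  Since $(X_1,X_2)$ is not a 2-join and $|A_1|=2$, it follows that
  $|B_2|=1$ and $X_2$ induces a path. The ends of this path are $w$ and
  the vertex of $B_2$, because $G$ has no vertex of degree~1. So $G$ is
  a pyramid with apex $w$ and base $Q$, necessarily long. This
  contradiction proves~(3).

  \medskip

  By~(3), no three pendant edges have the same nearest branch node. So
  each has at most one sibling, and $T$ has at least two branch nodes.
  Take two branch nodes at maximum distance. Each is the nearest branch
  node of two pendant edges, so by~(3) both labels are used at least
  twice. By~(2), no pendant edge is incident with a branch node. Hence
  $T$ is safe and $G$ is pyramid-basic.
\end{proof}

\section{2-joins}\label{sec:2joins}

It remains to prove Theorem~\ref{th:claws}. Throughout this section,
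$G$ is a prism-free atom. The configuration in the first lemma is that
of Lemma~4.1 of~\cite{drtv}, where pyramids are excluded instead of
prisms.

\begin{lemma}\label{l:twoholes}
  There is no triangle $vab$ in $G$ with holes $H_a$ through $va$ and
  $H_b$ through $vb$ such that $H_a\cap H_b=\{v\}$ and $ab$ is the only
  edge between $H_a\sm v$ and $H_b\sm v$.
\end{lemma}

\begin{proof}
  Suppose otherwise. Let $Q$ be the maximal clique of $vab$, and set
  $S_a=H_a\sm Q$ and $S_b=H_b\sm Q$. Choose the configuration so that
  the distance between $S_a$ and $S_b$ in the connected graph $G\sm Q$
  is minimum. Let $R=r_1\dots r_k$ be the interior of a shortest path
  from $S_a$ to $S_b$ in $G\sm Q$. Among the vertices of $R$, only
  $r_1$ has a neighbor in $S_a$, and only $r_k$ has a neighbor in
  $S_b$.

  Suppose that $b$ is adjacent to $r_i$ for some $i<k$. Then there is a
  hole $H$ through $ab$ whose other vertices are in
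  $S_a\cup\{r_1,\dots,r_i\}$. By Lemma~\ref{l:hole}, $v$ has no
  neighbor in $H\sm Q$. So $H$ and $H_b$ form a configuration of the
  same kind, with $b$ as their common vertex. Since $b$ has no neighbor
  in $S_a$, the hole $H$ meets $R$, and the distance has decreased.
  Hence $b$ has no neighbor in $R\sm r_k$. Similarly, $a$ has no
  neighbor in $R\sm r_1$.

  Let $w$ be the neighbor of $r_1$ closest to $a$ on the path
  $H_a\sm v$, and $z$ the neighbor of $r_k$ closest to $b$ on the path
  $H_b\sm v$. Possibly $w=a$ or $z=b$. The cycle
  $a\dots w\,r_1\dots r_k\,z\dots b\,a$ is a hole, so $v$ has no
  neighbor in it besides $a$ and $b$. In particular, $v$ has no
  neighbor in $R$.

  If $w$ is the only neighbor of $r_1$ in $H_a$, then $w\in S_a$, so
  $w$ is not adjacent to $v$. Then $H_a$ and a chordless path from $v$
  to $w$ through $S_b\cup R$ form a theta. So by Lemma~\ref{l:hole},
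  $r_1$ has exactly one other neighbor $w'$ in $H_a$, and $w'$ is
  adjacent to $w$. Let $P_1=v\dots w'$ and $P_2=a\dots w$ be the two
  disjoint paths that cover $H_a$, and let
  $P_3=b\dots z\,r_k\dots r_1$. The only edges between these three
  paths are those of the triangles $vab$ and $w'wr_1$. If $w\neq a$,
  they form a prism. If $w=a$, then $a$ has four neighbors in the hole
  $P_1\cup P_3$.
\end{proof}

The \emph{incidence graph} $I$ of $G$ is the bipartite graph whose
nodes are the vertices and the maximal cliques of $G$, each vertex
being adjacent to the cliques that contain it. We go on calling the
nodes of the first kind \emph{vertices}, and adjacency of vertices
always refers to $G$. The vertices on a path of $I$ form a path of $G$.

The second assertion of the next lemma is the one we need. The first is
there to make the induction work.

\begin{lemma}\label{l:incidence}
  The graph $I$ contains neither
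  \begin{enumerate}
  \item[(a)] a cycle that has a chord, nor
  \item[(b)] three internally disjoint paths between two non-adjacent
    vertices of $G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose otherwise. Among all structures of type (a) or (b), choose
  one with the fewest vertices of $G$.

  \medskip\noindent\textbf{Case 1:} it is a cycle $Z$ with a chord
  $vQ$, where $v$ is a vertex and $Q$ a clique.

  Let $a$ and $b$ be the neighbors of $Q$ on $Z$. Let $Z_a$ and $Z_b$
  be the subpaths of $Z\sm Q$ from $v$ to $a$ and to $b$, and let $V_a$
  and $V_b$ be the sets of vertices in their interiors. These sets are
  nonempty, since $Q$ is the only maximal clique that contains $va$ or
  $vb$. They are disjoint from the clique $Q$, since otherwise we could
  shorten $Z_a$ or $Z_b$. So there are holes through $va$ and through
  $vb$ whose other vertices are in $V_a$ and in $V_b$ respectively. By
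  Lemma~\ref{l:twoholes}, some edge other than $ab$ joins
  $V_a\cup\{a\}$ to $V_b\cup\{b\}$.

  Consequently there is a hole $H$ through $ab$ whose other vertices
  are in $V_a\cup V_b$. By Lemma~\ref{l:hole}, none of these other
  vertices is adjacent to $v$. Let $pq\neq ab$ be an edge of $H$ with
  $p\in V_a\cup\{a\}$ and $q\in V_b\cup\{b\}$, and let $K$ be its
  maximal clique. One of $p,q$ is not adjacent to $v$, so $v\notin K$,
  and $K\neq Q$. By the symmetry between $a$ and $b$, we may assume
  that one of the following holds:
  \begin{itemize}
  \item $K$ is on $Z_b$, in which case we set $t=K$ and $L=pK$;
  \item $K$ is not on $Z$ and $q\neq b$, in which case we set $t=q$ and
    $L=pKq$.
  \end{itemize}
  Either way, $L$ is a path of $I$ from $p$ to an interior node $t$ of
  $Z_b$, and it meets $Z$ only in its ends.

  If $p\neq a$, then $p$ is not adjacent to $v$. The paths $vZ_ap$,
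  $vZ_btLp$ and $vQaZ_ap$ form a structure of type (b) that omits $b$.
  If $p=a$, then $q$ is not adjacent to $v$. As also $v\notin K$, the
  first vertex after $v$ on $Z_b$ comes strictly before $t$. The cycle
  $vZ_aaLtZ_bbQv$ omits this vertex and has the chord $aQ$. Neither
  structure uses a new vertex, so both contradict minimality.

  \medskip\noindent\textbf{Case 2:} it is the union $\Theta$ of three
  paths $P_1,P_2,P_3$ between non-adjacent vertices $u$ and $v$.

  Let $R_i$ be the path of $G$ formed by the vertices of $P_i$. It has
  an interior vertex. So each cycle $P_i\cup P_j$ has fewer vertices
  than $\Theta$, and has no chord. Hence $\Theta$ is an induced
  subgraph of $I$.

  Call an edge of $G$ \emph{extra} if its ends are in $\Theta$ but it
  is not an edge of any $R_i$. Since $\Theta$ is induced, the maximal
  clique of an extra edge is not in $\Theta$. If both ends of an extra
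  edge were on $P_i$, we could use this clique to shorten $P_i$. So
  each $R_i$ is chordless, and every extra edge joins interior vertices
  of two different paths.

  \claim{1}{The two ends of an extra edge are not both adjacent to $u$,
    nor both adjacent to $v$. One of them is adjacent to both $u$ and
    $v$.}

  Let $pq$ be an extra edge with maximal clique $K$, say with
  $p\in R_1$ and $q\in R_2$. If $pqv$ is a triangle, then $K$ contains
  the edge $pv$ of $R_1$, so $K$ is in $\Theta$, a contradiction. The
  same holds for $u$.

  If $p$ is not adjacent to $u$, then $uP_1p$, $uP_2qKp$ and
  $uP_3vP_1p$ form a structure of type (b). It uses no new vertex and
  omits the interior of $qR_2v$. By minimality, $q$ is adjacent to $v$.
  In the same way, if $p$ is not adjacent to $v$, then $q$ is adjacent
  to $u$. Now suppose that $p$ is not adjacent to both $u$ and $v$, say
  not to $u$. Then $q$ is adjacent to $v$, so $p$ is not, and so $q$ is
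  adjacent to $u$. This proves~(1).

  \medskip

  Since $R_1\cup R_2\cup R_3$ is not a theta, there is an extra edge.
  By~(1) we may assume that $R_1=upv$. By Lemma~\ref{l:hole} applied to
  $p$, the set $R_2\cup R_3$ is not a hole, so an extra edge joins
  $R_2$ and $R_3$. By~(1) we may assume that $R_2=uqv$. By
  Lemma~\ref{l:hole} applied to $q$, an extra edge joins $R_1$ and
  $R_3$. So both $p$ and $q$ have neighbors in the interior of $R_3$.
  By~(1), these neighbors lie in the subpath $R_3\sm(N[u]\cup N[v])$,
  and $p$ is not adjacent to $q$. A chordless path from $p$ to $q$
  through this subpath forms a theta with $puq$ and $pvq$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:claws}]
  A graph that satisfies the hypotheses is a prism-free atom $G$. Let
  $u$ and $v$ be non-adjacent claw centers. By Lemma~\ref{l:incidence}
  and Theorem~\ref{th:menger}, there are two nodes
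  $s,t\notin\{u,v\}$ of $I$ that together meet every path from $u$ to
  $v$ (if fewer suffice, add arbitrary ones). Let $Y$ be the component
  of $I\sm\{s,t\}$ that contains $u$. Let $X_1$ be the set of vertices
  in $Y\cup\{s,t\}$, and let $X_2=V(G)\sm X_1$. Thus $u\in X_1$ and
  $v\in X_2$.

  If $s$ is a clique, set $\bar s=s$, $A_1=s\cap X_1$ and
  $A_2=s\cap X_2$. If $s$ is a vertex, set $\bar s=A_1=\{s\}$ and
  $A_2=N(s)\cap X_2$. Define $\bar t$, $B_1$ and $B_2$ from $t$ in the
  same way. For any edge between $X_1$ and $X_2$, its maximal clique or
  its end in $X_1$ is one of $s,t$. So these edges are exactly the
  pairs in $A_1\times A_2$ and $B_1\times B_2$. Note that
  $A_1\subseteq\bar s$ and $B_1\subseteq\bar t$ are cliques. We check
  the other conditions in the definition of a 2-join.

  Two cliques cannot cover the three leaves of a claw. So $u$ has a
  neighbor $u'\notin\bar s\cup\bar t$. Neither $u'$ nor the maximal
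  clique of $uu'$ is $s$ or $t$, so $u'\in X_1\sm(A_1\cup B_1)$.
  Likewise, $v$ has a neighbor outside $A_1\cup B_1$, and this neighbor
  is in $X_2$. Hence $|X_2|\geq 2$.

  If $z\in A_i\cap B_i$ for some $i$, then $A_1\cup B_1\cup\{z\}$ is a
  star cutset with center $z$ that separates $u'$ from $X_2\sm\{z\}$,
  contrary to Lemma~\ref{l:atom}. So $A_i\cap B_i=\emptyset$ for
  $i=1,2$.

  The set $A_1\cup B_1$ separates $u'$ from $X_2$, and $G$ has no
  clique cutset. So every component of $G\sm(A_1\cup B_1)$ has
  neighbors in both $A_1$ and $B_1$. The component of $u'$ gives a path
  from $A_1$ to $B_1$ in $X_1$, and the component of $v$ gives a path
  from $A_2$ to $B_2$ in $X_2$. In particular, the four sets are
  nonempty.

  Finally, the neighbors of $v$ in $X_1$ all lie in $A_1$ or all lie in
  $B_1$, so they form a clique. The neighbors of $u$ in $X_2$ also form
  a clique: if, say, $u\in A_1$, then $s$ is a clique because
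  $u\neq s$, and they all lie in $s$. So each of the claw centers $u$
  and $v$ has at least two neighbors on its own side, and
  $|X_1|,|X_2|\geq 3$. Suppose that $|A_i|=|B_i|=1$ and that $X_i$
  induces a path. Since $G$ has no vertex of degree~1, the ends of this
  path are the vertices of $A_i$ and $B_i$. Whichever of $u,v$ lies in
  $X_i$ is an interior vertex of the path, so it has degree~2 in $G$,
  which is impossible for a claw center. Hence $(X_1,X_2)$ is a 2-join.
\end{proof}

\end{document}
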